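\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sw}{\textsc{Sw}}
\newcommand{\opt}{\textsc{Opt}}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Walrasian Equilibria from Few Value Queries:\\ Near-Linear Algorithms and Stable Thresholds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a deterministic algorithm that finds a $(1-\eps)$-optimal allocation, together with approximate Walrasian prices that certify it, for $m$ gross substitute buyers and $n$ items using $O(mn\,\eps^{-4}\log(mn/\eps))$ value queries. For constant $\eps$ this is optimal up to logarithmic factors, even among randomized algorithms and for additive buyers. The exact algorithm of Paes Leme and Wong uses $\tO(mn+n^3)$ queries.

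We also compute an \emph{exact} equilibrium with $\tO(Mmn^{3/2})$ queries when valuations are integral and the marginal value of each item varies by at most $M$. For few buyers and small $M$, this is polynomially less than the cost of reading the exchange graph once. The algorithm rests on a structural property of gross substitutes: an arbitrary change in one price moves the \emph{entry thresholds} of at most $2M$ other items, and the new thresholds can be found with $O(M\log n)$ queries.
\end{abstract}

\section{Introduction}

\subsection{How many questions does a market need?}

Imagine a planner who must sell $n$ items to $m$ buyers, and who can only ask a buyer what a bundle is worth to her. If values are additive, the planner asks each buyer about each item and is done after $mn$ questions. Real buyers are harder to interview, because what an item is worth depends on what else they own. \emph{How many more questions does this dependence cost?}

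For \emph{gross substitute} valuations, equilibrium prices always exist \cite{KC82}, and Paes Leme and Wong \cite{PLW} find them with $\tO(mn+n^3)$ questions. This is nearly optimal when buyers vastly outnumber items. When a few large buyers compete for many items, as with firms hiring workers, the cubic term dominates.

Two costs seem to prevent going below $n^2$ in such markets. The greedy algorithm spends $\Theta(n^2)$ queries to find the favorite bundle of a single large buyer. The usual optimality test, that no buyer wants to swap one item for another, also reads $\Theta(n^2)$ values. These values form the \emph{exchange graph} on which combinatorial algorithms operate. We show that both costs can be avoided.

\begin{theorem*}[informal]
In every gross substitutes market, an allocation and prices whose total regret is an $\eps$ fraction of the optimal welfare can be found with $\tO(mn/\eps^4)$ value queries and time. For $\eps=1/10$, every algorithm needs $\Omega(mn/\log n)$ queries.
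\end{theorem*}

Thus, at any fixed accuracy, substitution between items costs the planner only logarithmic factors.

\subsection{From approximate to exact}

To clear the market exactly, we must follow each buyer's demand through many small price changes. Let $M$ bound how much the marginal value of an item can fall as a bundle grows. Matroid rank functions have $M=1$. Adding an additive function, however large, does not change $M$.

\begin{theorem*}[informal]
For integral gross substitute valuations, an exact Walrasian equilibrium can be found with $\tO(Mmn^{3/2})$ value queries.
\end{theorem*}

Behind this result is a fact about a single buyer. Put the same surcharge on all items and lower it gradually. Items then enter her demand one at a time and never leave. Call the surcharge at which an item enters its \emph{entry threshold}.

\begin{theorem*}[informal]
Changing one price, by any amount, changes the entry thresholds of at most $2M$ other items. The new thresholds, and hence the new demand, can be computed with $O(M\log n)$ value queries.
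\end{theorem*}

\subsection{Our algorithms and techniques}

\paragraph{Approximate equilibrium (Section \ref{sec:approx}).}
We run an ascending auction in which buyers take items whose net marginal value is only nearly the best. The analysis of Kelso and Crawford does not apply, since a buyer may now hold items that belong to no favorite bundle. Rounding the valuations does not help either: valuations that are pointwise close to gross substitutes can be hard to optimize \cite{RTV}. We instead measure the \emph{cost of commitment}, the utility a buyer loses by having to keep what she holds. This cost grows by at most the error of each bid, and it never grows when a rival bids.

\paragraph{Stable thresholds (Section \ref{sec:thresholds}).}
When the price of an item $d$ changes, another item can move only if the marginal value of $d$ drops at that item in the greedy order. The marginal values of $d$ form a monotone integer sequence, so binary search finds all the drops. A conservation law bounds how far the affected items move.

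\paragraph{Exact equilibrium (Section \ref{sec:exact}).}
We reduce the problem to $\tO(n^{3/2})$ single-price changes per buyer. Each scaling phase runs a short auction and then $O(\sqrt n)$ shortest path computations. The exchange graph is never built. It is accessed through nearest-neighbor questions, each answered by a constant number of price changes.

\subsection{Comparison to related work}

\paragraph{Exact algorithms for gross substitutes.}
Polynomial-time algorithms are due to Murota \cite{Murota96} and to Nisan and Segal \cite{NS06}. The best published query bound we know is that of \cite{PLW}. Our augmenting paths follow \cite{Murota96}, and our final rounding follows the threshold rounding in \cite{PLW}.

\paragraph{Near-linear auctions.}
Our auction combines the process of Kelso and Crawford \cite{KC82} with the threshold greedy of Badanidiyuru and Vondr\'ak \cite{BV14}. Increments proportional to the bid come from Zheng and Henzinger \cite{ZH23}, and our count of rounds is in the spirit of Assadi, Liu and Tarjan \cite{ALT21}. Auctions with near-linear query complexity were recently found for matroid intersection by Blikstad and Tu \cite{BT24} and Huang and Kobayashi \cite{HK26}, and for its weighted version in \cite{HK26} and by Terao \cite{Terao26}. Terao's dependence on $\eps$ is better than ours. In those problems each element has a fixed weight that can be rounded, which is not so for general gross substitutes.

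\paragraph{Scaling and binary search.}
The $\sqrt n$ trade-off within a scaling phase is due to Gabow and Tarjan \cite{GT89}. We use the hybrid of an auction and shortest paths of Orlin and Ahuja \cite{OA92}; see \cite{FZ95,SI95} for matroids. Nguy\~{\^e}n \cite{Nguyen19} and Chakrabarty et al.\ \cite{CLSSW19} find matroid exchanges by binary search, and Section \ref{sec:thresholds} can be read as a valuated counterpart. Running shortest paths through nearest-neighbor queries is standard in geometric matching \cite{SA12}. Our version adapts Eppstein's closest pair structure \cite{Eppstein95}.

\subsection{Conclusion and Discussion}

Our results determine the query complexity of approximate equilibrium at fixed accuracy, up to logarithmic factors. They fall short of settling the exact problem. The exact bound is polynomial in $M$ rather than $\log M$, and it improves on \cite{PLW} only when $Mm$ is below $n^{3/2}$. It is also a bound on queries: for the running time we claim only a polynomial. We do not know whether $\tO(mn+n^2)$ queries suffice for exact equilibrium with unrestricted valuations.

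\section{Preliminaries}

\subsection{Notation}

Let $[n]=\{1,\dots,n\}$ with $n\ge2$. We write $S+j$ and $S-j$ for adding and removing an item. The symbol $0$ denotes a null item, so that $S+0=S-0=S$. For $j\notin S$, the marginal value is $v(j\mid S)=v(S+j)-v(S)$. For a vector $q$ we write $q(S)=\sum_{j\in S}q_j$. The notation $\tO$ hides factors polylogarithmic in $m$, $n$, $1/\eps$ and the largest value.

\subsection{Market equilibrium and value queries}

There is one unit of each item, and buyer $i\in[m]$ has a valuation $v_i:2^{[n]}\to\R$ with $v_i(\emptyset)=0$. A \emph{value query} returns $v_i(S)$ for a given $i$ and $S$. At prices $q$, the utility of a bundle is $u_i(S;q)=v_i(S)-q(S)$. Its maximum over bundles is $\phi_i(q)$, and the maximizers are the \emph{demanded} bundles. We drop $i$ and $q$ when they are clear.

An \emph{allocation} is a partition $S=(S_1,\dots,S_m)$ of the items. Its welfare is $\sw(S)=\sum_iv_i(S_i)$, and the largest welfare is $\opt$. The market potential $f(p)=\sum_i\phi_i(p)+p([n])$ satisfies
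$$f(p)-\sw(S)=\sum_i\big[\phi_i(p)-u_i(S_i;p)\big]\ge0 .$$
We call this quantity the \emph{total regret} of $(S,p)$. The pair is a \emph{Walrasian equilibrium} if its total regret is zero. Since $f(p)\ge\opt$, a total regret of at most $\eps\,\opt$ implies $\sw(S)\ge(1-\eps)\opt$.

\subsection{Gross substitutes}

We use the following standard facts; see \cite{FY03,Murota03,PL17}. A function $v$ satisfies gross substitutes if and only if it has the exchange property:
\begin{itemize}
\item[(G1)] For all $S,T$ and $j\in S-T$ there is $k\in(T-S)\cup\{0\}$ with
$$v(S)+v(T)\le v(S-j+k)+v(T+j-k).$$
\end{itemize}
This property is preserved by subtracting prices and by deleting items. It implies that $v$ is submodular, and also the following.
\begin{itemize}
\item[(G2)] A bundle is demanded if and only if its utility cannot be increased by adding, removing or swapping one item.
\item[(G3)] Start from $\emptyset$ and repeatedly add an item of largest marginal utility. The set obtained after $t$ steps has the largest utility among all sets of size $t$.
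\item[(G4)] The function $\omega(X)=v(X\cap[n])$ on the $n$-element subsets of $[2n]$ satisfies (G1) with $k\ne0$. In particular, if $|S|=|T|$ then (G1) holds for $v$ with $k\neq0$.
\end{itemize}

\section{Approximate Walrasian Equilibrium in $\tO(mn)$}\label{sec:approx}

In this section valuations are monotone and may take arbitrary real values.

\begin{theorem}\label{thm:approx}
For monotone gross substitute valuations and $\eps\in(0,1)$, a deterministic algorithm finds an allocation and non-negative prices of total regret at most $\eps\,\opt$, using $O(mn\,\eps^{-4}\log(mn/\eps))$ value queries and arithmetic operations.
\end{theorem}

\paragraph{The auction.}
Let $V=\max_{i,j}v_i(\{j\})$, so that $V\le\opt$. We may assume $V>0$. Set $\tau_r=V(1+\eps^2)^{-r}$, and let $R$ be the first index with $\tau_R\le\eps V/(mn)$. Initially all prices are zero and no item is held. There are $\lceil\eps^{-2}\rceil$ rounds. In each round the buyers take turns, and the turn of buyer $i$ is the following.
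\begin{quote}
For $r=0,\dots,R$, make one pass over the items $j\notin S_i$. If the \emph{bid} $\mu=v_i(j\mid S_i)-p_j$ is at least $\tau_r$, then take $j$ from its holder (if any), add it to $S_i$, set $\mu_j\leftarrow\mu$ and raise $p_j$ by $\eps\mu$.
\end{quote}
Choose the round in which the sum of the accepted bids was smallest. Output the bundles held at the start of that round, with unheld items assigned arbitrarily, and the prices at its end.

\paragraph{The cost of commitment.}
A buyer who must keep the bundle $S$ can reach utility $\psi(S,q)=\max_{T\supseteq S}u(T;q)$. We define her cost of commitment as
$$c(S,q)=\phi(q)-\psi(S,q).$$

\begin{lemma}\label{lem:commit}
Let $v$ satisfy gross substitutes and let $j\notin S$.
\begin{enumerate}
\item Removing items from $S$ does not increase $c(S,q)$.
\item Raising $q_j$ does not increase $c(S,q)$.
\item If $\mu^*\ge0$ and $u(k\mid S)\le\mu^*$ for all $k\notin S$, then $c(S+j,q)\le c(S,q)+\mu^*-u(j\mid S)$.
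\end{enumerate}
\end{lemma}

\begin{proof}
The first part is immediate. For the others, let $T\supseteq S$ attain $\psi(S,q)$.

Let $q'$ be obtained by raising $q_j$, and let $U$ attain $\phi(q')$. The second part says that
$$u(T;q)+u(U;q')\le\psi(S,q')+\phi(q).$$
If $j\notin T$ or $j\in U$, the left side is at most $u(T;q')+u(U;q)$ and we are done. Otherwise apply (G1) to $T,U,j$. It bounds the left side by $u(T-j+k;q')+u(U+j-k;q)$, and $T-j+k$ contains $S$.

The third part is clear if $j\in T$. Otherwise apply (G1) to $S+j,T,j$. It gives $k\in(T-S)\cup\{0\}$ with
$$u(T+j-k)\ge u(T)+u(S+j)-u(S+k)\ge\psi(S,q)+u(j\mid S)-\mu^*,$$
and $T+j-k$ contains $S+j$.
\end{proof}

The \emph{personal prices} of buyer $i$ are $q^i_j=p_j-\eps\mu_j$ for $j\in S_i$, and $q^i_j=p_j$ otherwise. They are non-negative and do not change during her own turn. Let $\Gamma_i$ be the sum of her accepted bids over the whole auction.

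\begin{lemma}\label{lem:invariants}
At all times $c_i(S_i,q^i)\le\eps^2\Gamma_i$ and $\sum_{j\in S_i}\mu_j\le v_i(S_i)$. Moreover, $\sum_i\Gamma_i\le\opt/\eps$.
\end{lemma}

\begin{proof}
By submodularity, after pass $r$ of her turn every item outside $S_i$ has marginal utility below $\tau_r$ for the rest of that turn. Marginal utilities never exceed $V$. So when she makes a bid $\mu$, no item has marginal utility above $(1+\eps^2)\mu$, and her cost of commitment grows by at most $\eps^2\mu$. When a rival takes an item, that item leaves $S_i$ if it was there, and then its personal price rises. Neither step increases the cost. This proves the first claim.

For $j\in S_i$, the number $q^i_j+\mu_j$ is the marginal value that $j$ had when she last took it. At that moment she held all the items of the present $S_i$ that she last took earlier. Submodularity therefore gives
$$\sum_{j\in S_i}(q^i_j+\mu_j)\le v_i(S_i).$$
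This proves the second claim, and it also shows that $p(S_i)\le v_i(S_i)$. Unheld items have price zero, so at the end of the auction $\eps\sum_i\Gamma_i=p([n])\le\opt$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:approx}]
Let $b_i$ be the sum of the accepted bids of buyer $i$ in the chosen round, and let $b=\sum_ib_i$. By Lemma \ref{lem:invariants}, $b\le\eps\,\opt$. Let $(S,p)$ be the bundles and prices at the start of this round, and let $p'$ be the prices at its end.

Fix a buyer $i$ and put $E_i=\eps^2\Gamma_i$. Let $q^\circ$ be her personal prices at the start of the round and $q$ those during her turn. Let $A\subseteq S_i$ be her bundle just before her turn and $A'$ her bundle just after it. We have $p'\ge q$, and all marginal utilities at $A'$ are below $\tau_R$. Hence
$$\phi_i(p')\le\phi_i(q)\le\psi_i(A',q)+E_i\le u_i(A';q)+n\tau_R+E_i=u_i(A;q^\circ)+b_i+n\tau_R+E_i .$$
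Next we compare $A$ with $S_i$. Let $T$ attain $\psi_i(S_i,q^\circ)$. By submodularity,
$$u_i(S_i;q^\circ)-u_i(A;q^\circ)\ge u_i(T;q^\circ)-u_i\big(T-(S_i-A);q^\circ\big)\ge-c_i(S_i,q^\circ)\ge-E_i .$$
Lemma \ref{lem:invariants} also gives $u_i(S_i;q^\circ)\le(1+\eps)v_i(S_i)-p(S_i)$.

Now sum over the buyers. Using $\sum_ip(S_i)=p([n])$, $p'([n])=p([n])+\eps b$ and $\sum_iE_i\le\eps\,\opt$, we get
$$f(p')\le(1+\eps)\sum_iv_i(S_i)+(1+\eps)b+\eps V+2\sum_iE_i\le\sum_iv_i(S_i)+6\eps\,\opt .$$
Assigning the unheld items does not decrease the welfare. Each turn takes $O(n(R+1))$ queries and operations, where $R=O(\eps^{-2}\log(mn/\eps))$. Running the auction with $\eps/6$ in place of $\eps$ proves the theorem.
\end{proof}

The dependence on $mn$ cannot be improved by more than logarithmic factors. The proof is in the appendix.

\begin{theorem}\label{thm:lower}
There is a constant $m_0$ such that the following holds for $m\ge m_0$. A randomized algorithm that finds an allocation of welfare at least $\frac9{10}\opt$ with probability $2/3$ must make $\Omega(mn/\log n)$ value queries, even for additive valuations with item values in $\{0,1,2\}$.
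\end{theorem}

\section{Entry Thresholds and Demand Updates in $O(M\log n)$}\label{sec:thresholds}

From now on valuations are integral and need not be monotone. We assume that
$$v(\{j\})-v(j\mid[n]-j)\le M\qquad\text{for every item }j,$$
where $M\ge1$. By submodularity, any two marginal values of the same item differ by at most $M$.

\subsection{Entry thresholds}

Call a price vector $q$ \emph{generic} if no coordinate, and no difference of two distinct coordinates, is an integer. At generic prices the procedure in (G3) has no ties. We call the order in which it adds the items the \emph{greedy order}.

\begin{definition}[Entry threshold]
The entry threshold of item $j$ is $\theta_j=v(j\mid X)-q_j$, where $X$ is the set of items before $j$ in the greedy order.
\end{definition}

Since $\theta_j\equiv-q_j\pmod1$, the thresholds are distinct modulo $1$. They decrease along the greedy order by submodularity, so they determine that order.

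\begin{lemma}\label{lem:prefix}
If $\theta$ is not a threshold, then $X=\{j:\theta_j>\theta\}$ is the only demanded bundle at prices $q+\theta\one$. In particular, each prefix of the greedy order is the unique best set of its size.
\end{lemma}

\begin{proof}
By (G3), $X$ is demanded and every demanded bundle has size $|X|$. If there were another one, (G4) would give a demanded bundle $X-j+k$ with $k\neq0$. Then $q_j-q_k$ would be an integer.
\end{proof}

\subsection{Most thresholds do not move}

Fix an item $d$. We compare the ground sets $[n]-d$ and $[n]$, and use primes for quantities that refer to the second.

\begin{lemma}\label{lem:nest}
Let $A$ and $A'$ be the unique demanded bundles without and with $d$, at the same prices. Then $A'=A$, or $A'=A+d-k$ for some $k\in A\cup\{0\}$.
\end{lemma}

\begin{proof}
If $d\notin A'$ then $A'=A$. Otherwise (G1) gives $u(A')+u(A)\le u(A'-d+k)+u(A+d-k)$. The set $A'-d+k$ avoids $d$, so its utility is at most $u(A)$. Hence $A+d-k$ is demanded.
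\end{proof}

Applying this at prices $q+\theta\one$ shows that $\theta'_j\le\theta_j$ for all $j\ne d$. We say that $j$ \emph{moves} if the inequality is strict. Given an ordering of $[n]-d$, we say that $j$ is a \emph{drop} if $v(d\mid X+j)<v(d\mid X)$, where $X$ is the set of items before $j$.

\begin{lemma}\label{lem:stable}
An item that moves is a drop of the greedy order of $[n]-d$. It is also a drop of the greedy order of $[n]$ with $d$ struck out. Moreover, $\sum_{j\ne d}(\theta_j-\theta'_j)\le M$.
\end{lemma}

\begin{proof}
Suppose $j$ moves. Note that $v(d\mid X)-v(d\mid X+j)=v(j\mid X)-v(j\mid X+d)$ for any $X$ avoiding $j$ and $d$. Below, $A$ and $A'$ are the demanded bundles at $q+\theta\one$.

Let $X$ be the set of items before $j$ in the order without $d$, and take $\theta$ slightly below $\theta_j$. Then $A=X+j$ and $j\notin A'$, so $A'=X+d$ by Lemma \ref{lem:nest}. Therefore
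$$v(j\mid X+d)-q_j<\theta<\theta_j=v(j\mid X)-q_j,$$
and $j$ is a drop of the first order.

Let $Y$ be the set of items before $j$ in the order with $d$, and take $\theta$ slightly above $\theta'_j$. Then $A'=Y$ and $j\in A$, so $d\in Y$ and $A=Y-d+j$. Therefore
$$v(j\mid Y-d)-q_j>\theta>\theta'_j=v(j\mid Y)-q_j,$$
and $j$ is a drop of the second order.

Finally, the thresholds of a ground set add up to its utility. So the sum in the statement equals $\theta'_d-u(d\mid[n]-d)$, which is a difference of two marginal values of $d$.
\end{proof}

\begin{theorem}\label{thm:update}
Let two generic price vectors differ only at item $d$. At most $2M$ other items have different thresholds under the two vectors. Given the thresholds for one vector, those for the other can be computed with $O(M\log n)$ value queries.
\end{theorem}

\begin{proof}
We delete $d$ and then insert it at its new price. Along any order, the marginal values of $d$ with respect to the prefixes form a non-increasing integer sequence that falls by at most $M$. So there are at most $M$ drops, and the first claim follows from Lemma \ref{lem:stable}. In each of the two operations, binary search finds the drops of the order we currently know with $O(M\log n)$ queries. It remains to locate the new thresholds of these items.

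\emph{Insertion.} Start with estimates $t_j=\theta_j$ for $j\ne d$, and $t_d=v(\{d\})-q_d$. Each estimate exceeds the new threshold by a non-negative integer, and these excesses add up to at most $2M$. We grow a prefix $X$ of the new order. Let $j\notin X$ have the largest estimate. If $j$ is neither $d$ nor a drop, its estimate is exact and we append it. Otherwise we test whether $u(j\mid X)=t_j$. If so we append $j$, and if not we decrease $t_j$ by one.

The test succeeds exactly when $t_j=\theta'_j$. Indeed, if $t_j=\theta'_j$ then $j$ is the next item. Conversely, the next item $k$ satisfies $u(j\mid X)\le\theta'_k\le t_k\le t_j$. Success thus forces $\theta'_k=t_j$, and then $k=j$ by genericity.

\emph{Deletion.} Start with $t_j=\theta'_j$. Now each estimate is below the new threshold by a non-negative integer, and these deficits add up to at most $M$. We shrink a prefix $Y$ of the new order, starting from $[n]-d$. Let $j\in Y$ have the smallest estimate. If $j$ is not a drop, or if $u(j\mid Y-j)=t_j$, we remove it from $Y$. Otherwise we increase $t_j$ by one.

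If $t_j=\theta_j$ then $j$ is last in $Y$ and the test succeeds. Conversely, the last item $k$ of $Y$ satisfies $u(j\mid Y-j)\ge\theta_k\ge t_k\ge t_j$, where the first inequality is (G3). Success again forces $k=j$ and $t_j=\theta_j$.

Each of the two procedures makes $O(M)$ tests.
\end{proof}

Inserting the items one at a time computes all thresholds from scratch with $O(nM\log n)$ queries. From now on, an \emph{update} means one application of Theorem \ref{thm:update}, and we count a computation from scratch as $n$ updates.

\section{Exact Walrasian Equilibrium in $\tO(Mmn^{3/2})$}\label{sec:exact}

Let $W\ge1$ bound the absolute value of all marginal values. By submodularity, such a bound can be found with $O(mn)$ queries.

\begin{theorem}\label{thm:exact}
For integral gross substitute valuations, a deterministic polynomial-time algorithm finds a Walrasian equilibrium with integral prices using $O\big(Mmn^{3/2}\log^3n\,\log(nW)\big)$ value queries.
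\end{theorem}

\paragraph{Scaling.}
Call an allocation $B$ with prices $p$ \emph{$\eps$-tight} if each $B_i$ is demanded at some price vector $q^i$ with $\|q^i-p\|_\infty\le\eps$. For $\eps\ge W$, every allocation is $\eps$-tight at zero prices. We start with $\eps$ a power of two. Each phase turns a $2\eps$-tight pair $(B,p^0)$ into an $\eps$-tight pair.

During a phase, market prices and personal prices are multiples of $g=\min(\eps,1)$. Let $\delta=g/(n+1)$. Every price vector for which we keep thresholds will consist of multiples of $\delta$. We make it generic by adding $\pm j\delta/(n+1)^2$ to coordinate $j$, with signs specified below. These perturbations total less than $\delta$, so they only break ties.

\subsection{A short auction}

Let $K=\lceil\sqrt n\rceil+3$, and start from $q^i=p=p^0-K\eps\one$ for all $i$. Buyer $i$ always holds her unique demanded bundle $S_i$ at $q^i$, perturbed with positive signs. Bundles may overlap. Let $x_j$ be the number of holders of $j$ minus one.
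\begin{quote}
While some item $j$ has $x_j>0$ and $p_j<p^0_j+K\eps$: if some buyer $i$ has $q^i_j=p_j$, raise $q^i_j$ by $\eps$ and update $S_i$. Otherwise raise $p_j$ by $\eps$.
\end{quote}

\begin{lemma}\label{lem:auction}
The auction makes $O(mn^{3/2})$ updates. It ends with $\|q^i-p\|_\infty\le\eps$ for all $i$ and $\sum_j|x_j|\le6\sqrt n$.
\end{lemma}

\begin{proof}
We always have $q^i_j\in\{p_j,p_j+\eps\}$, and each $q^i_j$ is raised at most $2K$ times. When $q^i_j$ is raised, either $S_i$ is unchanged or it becomes her demand without $j$. By Lemma \ref{lem:nest}, she gives up no item other than $j$. So an item loses a holder only when it has at least two.

At the end, therefore, $p_j-p^0_j=K\eps$ if $x_j>0$, and $p_j-p^0_j=-K\eps$ if $x_j<0$. Let $r^i$ be a vector within $2\eps$ of $p^0$ at which $B_i$ is demanded. Adding the inequalities $u_i(S_i;q^i)\ge u_i(B_i;q^i)$ and $u_i(B_i;r^i)\ge u_i(S_i;r^i)$ gives
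$$(q^i-r^i)\cdot(\one_{S_i}-\one_{B_i})\le0 .$$
The vector $q^i-r^i$ is within $3\eps$ of $p-p^0$. Summing over the buyers,
$$K\eps\|x\|_1=(p-p^0)\cdot x\le3\eps\sum_i(|S_i|+|B_i|)\le3\eps(2n+\|x\|_1).$$
Hence $\|x\|_1\le6n/(K-3)\le6\sqrt n$.
\end{proof}

\subsection{Clearing the market via shortest paths}

For the rest of the phase the offsets $q^i-p$ are frozen, and utilities refer to the personal prices $q^i$. The \emph{exchange graph} has nodes $\{0\}\cup[n]$. For each buyer $i$, each $j\in S_i\cup\{0\}$ and each $k\in([n]-S_i)\cup\{0\}$, not both null, it has an arc $(j,k)$ of length
$$\ell_i(j,k)=u_i(S_i)-u_i(S_i-j+k)\ge0 .$$
Put $x_0=-\sum_{j\in[n]}x_j$ and $p_0=0$. Performing the exchange of an arc $(j,k)$ moves one unit of excess from $j$ to $k$.

An \emph{augmentation} picks nodes $s,t$ with $x_s>0>x_t$. There is always an arc from $s$ to $t$. Compute distances from $s$, and a shortest path $P$ to $t$ that has the fewest arcs among shortest paths. Let $D(j)=\min(\mathrm{dist}(j),\mathrm{dist}(t))$. Add $D(0)-D(j)$ to each $p_j$, and then perform all the exchanges on $P$.

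\begin{lemma}\label{lem:augment}
After an augmentation, each $S_i$ is demanded at the new personal prices.
\end{lemma}

This lemma is in essence due to Murota \cite{Murota96}, and we prove it in the appendix. Each augmentation reduces the total positive excess by one. So after at most $6\sqrt n$ augmentations the bundles form an $\eps$-tight allocation.

\subsection{Shortest paths without reading the graph}

We run Dijkstra's algorithm with arc lengths $\ell_i+\delta$ until $t$ is settled. Lengths are multiples of $g$ and $n\delta<g$, so this finds the required path $P$. If $\lambda(j)$ is the label of a settled node, its true distance is $g\lfloor\lambda(j)/g\rfloor$. The arcs at node $0$ are read directly with $O(mn)$ queries. The other arcs of buyer $i$ are accessed through two operations.
\begin{itemize}
\item \textsc{Out}$(j,T)$: given $j\in S_i$ and a non-empty $T\subseteq[n]-S_i$, find $k\in T$ minimizing $\ell_i(j,k)$.
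\item \textsc{In}$(k)$: given $k\notin S_i$, find a settled $j\in S_i$ minimizing $\lambda(j)+\ell_i(j,k)$.
\end{itemize}

\begin{lemma}\label{lem:slice}
Let $S$ and $T$ be the unique best sets of a given size at two price vectors that differ in one coordinate. Then $S$ and $T$ differ by at most one swap.
\end{lemma}

\begin{proof}
Let the vectors be $r$ and $r'$, differing at $d$. If $d$ is in both sets or in neither, then $S=T$. Otherwise we may assume by symmetry that $d\in S-T$. Then (G4) gives $k\in T-S$ with
$$u(S;r)+u(T;r')\le u(T+d-k;r)+u(S-d+k;r').$$
Uniqueness forces $T=S-d+k$.
\end{proof}

\paragraph{Implementing the operations.}
Perturb prices with negative signs on $S_i$ and positive signs elsewhere. Then $S_i$ is the unique best set of its size. It remains so if we lower prices inside $S_i$ or raise prices outside it. Let $L$ be an integer that exceeds every arc length plus every label by more than $1$. Such an integer can be computed from $W$ and the prices.

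For \textsc{Out}$(j,T)$, add $L$ to the prices of the items outside $S_i\cup T$, and then add $L$ to the price of $j$. By Lemma \ref{lem:slice} and the choice of $L$, the best set of size $|S_i|$ becomes $S_i-j+k$, where $k$ is the answer.

For \textsc{In}$(k)$, subtract $\lambda(j)$ from the price of each settled $j\in S_i$ and $L$ from the price of each unsettled $j\in S_i$. Then subtract $L$ from the price of $k$. Swapping $j$ for $k$ now gains $L-\lambda(j)-\ell_i(j,k)>0$ if $j$ is settled, and $-\ell_i(j,k)\le0$ otherwise. So the best set of size $|S_i|$ becomes $S_i-j+k$, where $j$ is the answer.

In both cases the best set is a prefix of the greedy order. For each buyer we keep the thresholds of two price vectors: the one prepared for \textsc{In}, and the one prepared for \textsc{Out} with $T$ the set of unsettled items outside $S_i$. Settling an item then costs one update per buyer. Answering an operation, or temporarily removing one item from $T$, also costs one update. Temporary changes are undone by restoring the saved thresholds.

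\begin{lemma}\label{lem:dijkstra}
An augmentation can be computed with $O(mn\log^2n)$ updates and $O(mn)$ further queries.
\end{lemma}

\begin{proof}
As usual, each unsettled node has a key, the least value of $\lambda(j)+\ell_i(j,k)+\delta$ over the arcs into it that we have relaxed. We settle a node of least key. Arcs at node $0$ are relaxed when their tail is settled.

For each buyer $i$, we keep the settled items of $S_i$ in groups managed like a binary counter. An insertion creates a singleton group of level $0$, and two groups of equal level are merged into one of the next level. Whenever a group is created we \emph{rebuild} it as follows.
\begin{quote}
Let $T$ be the set of unsettled items outside $S_i$. For each member $j$ in turn, let $k=\textsc{Out}(j,T)$, make $j$ point to $k$, relax the arc returned by \textsc{In}$(k)$, and remove $k$ from $T$. If $T$ becomes empty, the remaining members get no pointer.
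\end{quote}
When an item of $S_i$ is settled, we insert it. When an item outside $S_i$ is settled, we remove from their groups all members that point to it, and then insert them again.

\emph{Correctness.} Consider an arc $(j,k)$ of buyer $i$ between items, with $j$ settled and $k$ unsettled. We claim that some unsettled node has key at most $\lambda(j)+\ell_i(j,k)+\delta$. Look at the last rebuild that included $j$. If $k$ had left $T$ before $j$ was processed, then \textsc{In}$(k)$ was called while $j$ was settled, and $k$ itself has such a key. Otherwise $j$ points to an item $k'$ with $\ell_i(j,k')\le\ell_i(j,k)$, and \textsc{In}$(k')$ was called. The item $k'$ is still unsettled, or $j$ would have been inserted again. This proves the claim. So the least key equals the minimum over all arcs that leave the settled set, as Dijkstra's algorithm requires.

\emph{Cost.} A buyer sees at most $n^2$ insertions, so she has $O(\log n)$ groups at any time. Pointers within a group are distinct. Hence settling an item causes $O(\log n)$ insertions, and she sees only $I=O(n\log n)$ insertions in total. At most $I/2^h$ groups of level $h$ are ever created, each with at most $2^h$ members. Her rebuilds therefore cost $O(I\log I)=O(n\log^2n)$ updates.
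\end{proof}

\subsection{Rounding and running time}

\begin{proof}[Proof of Theorem \ref{thm:exact}]
By Lemmas \ref{lem:auction} and \ref{lem:dijkstra}, a phase makes $O(mn^{3/2}\log^2n)$ updates, each costing $O(M\log n)$ queries. An augmentation changes prices by $O(W+\max_i\|q^i\|_\infty)$, so all numbers have polynomial size. After $O(\log(nW))$ phases we have an $\eps$-tight pair $(B,p)$ with $2\eps<1/(n+1)$.

For an arc $(j,k)$ of buyer $i$, let $a=v_i(B_i)-v_i(B_i-j+k)\in\Z$. Tightness gives $p_j\le p_k+a+2\eps$. Modulo $1$, the $n+1$ numbers $p_0,\dots,p_n$ leave a gap longer than $2\eps$. So there is a shift $\alpha$ with $\lfloor p_k+\alpha+2\eps\rfloor=\lfloor p_k+\alpha\rfloor$ for every $k$.

Set $\bar p_j=\lfloor p_j+\alpha\rfloor-\lfloor\alpha\rfloor$. Then $\bar p_0=0$, and $\bar p_j\le\bar p_k+a$ on every arc. No buyer gains by adding, removing or swapping an item at prices $\bar p$. By (G2), $(B,\bar p)$ is a Walrasian equilibrium.
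\end{proof}

\appendix

\section{Missing Proofs}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
In the unique disjointness problem, Alice and Bob hold vectors in $\{0,1\}^N$ that have at most one common $1$, and must decide whether they have one. Its randomized communication complexity is $\Omega(N)$ \cite{Razborov92}. Take $N=mn-n$.

The players append $n$ common ones to their vectors. Using public randomness, they arrange the $mn$ coordinates uniformly at random as matrices $a,b\in\{0,1\}^{m\times n}$. Buyer $i$ is additive and values item $j$ at $a_{ij}+b_{ij}$. A value query can be answered with $O(\log n)$ bits. The players simulate a $Q$-query algorithm and then exchange their entries on the $n$ cells used by its allocation. They accept if they see a common $1$ that was not appended. This costs $O(Q\log n+n)$ bits and never accepts a disjoint instance.

Suppose the instance intersects. Then the cells of value $2$ form a uniformly random set of size $n+1$. A given item has no such cell with probability at most $(1-1/n)^{n+1}\le1/e$. So the number $X$ of items that have one satisfies $\mathbb{E}[X]\ge0.63n$.

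Since $\opt\le2n$, an allocation of welfare at least $\frac9{10}\opt$ uses at least $X-n/5$ cells of value $2$. The expected number used is thus at least $\frac23\cdot0.43n>n/4$. Given the two matrices, the original intersection is equally likely to be any of the $n+1$ cells of value $2$. So the players accept with probability at least $1/8$.

A constant number of repetitions solves unique disjointness. Hence $Q\log n+n=\Omega(mn-n)$, which gives the theorem once $m$ exceeds a suitable constant.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:augment}]
After the price change, an arc $(j,k)$ has length $\ell_i(j,k)+D(j)-D(k)\ge0$. By (G2), each old bundle is still demanded. The arcs of $P$ now have length zero. An arc that skips forward along $P$ has positive length, since otherwise there would be a shortest path with fewer arcs.

Fix a buyer, and let $(j_1,k_1),\dots,(j_r,k_r)$ be her arcs on $P$ in path order. Extend her utility to the $n$-element subsets of $[2n]$ as in (G4), and pad her bundle to such a set $X$ with dummy items. If some $j_a$ is null, replace it by a dummy in $X$. If some $k_a$ is null, replace it by a dummy outside $X$. The path visits node $0$ at most once, so $j_a$ and $k_b$ are not both dummies when $a\le b$. Thus $X-j_a+k_a$ is a maximizer, and $X-j_a+k_b$ is not when $a<b$.

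Let $X_a=X-\{j_a,\dots,j_r\}+\{k_a,\dots,k_r\}$, with $X_{r+1}=X$. We show by downward induction that each $X_a$ is a maximizer. Apply (G4) to the maximizers $X-j_a+k_a$ and $X_{a+1}$ and the element $k_a$. It gives $k\in\{j_a,k_{a+1},\dots,k_r\}$ such that both $X-j_a+k$ and $X_{a+1}+k_a-k$ are maximizers. The first of these forces $k=j_a$, and then the second is $X_a$. Finally, $X_1\cap[n]$ is the buyer's new bundle.
\end{proof}

\end{document}
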